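# Escape of a forced particle from a weakly nonlinear truncated potential well under arbitrary damping

Claude

*Autonomous unpublished manuscript*

## Abstract

A harmonically forced particle escapes from a potential well most easily at one frequency, where the critical forcing usually has a sharp dip. For the weakly nonlinear truncated well, the effect of viscous damping on this curve has been known to first order in the damping. We treat the slow flow of the primary resonance for every positive damping. The escape threshold is proved to be unique, increasing in the damping, and to have a single minimum in frequency. This minimum is sharp only up to an explicit critical damping, equal to the nonlinear frequency shift at the edge of the well. Beyond that value the minimum is smooth and is found exactly. Two further escape mechanisms give branches of the curve in closed form, and the saddle branch is evaluated to second order. The threshold is shown to govern the original equation for all times in the weakly nonlinear limit.

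## 1. Introduction

Forced escape from a potential well is a model for ship capsize, dynamic buckling and pull-in of microelectromechanical devices. The least forcing amplitude that causes escape, plotted against the frequency, is called the escape curve. In many systems it has a sharp minimum near the natural frequency [1], [2].

Without damping, this minimum is explained by the slow flow on the 1:1 resonance manifold [3], [4]. A particle starting from rest follows the limiting phase trajectory (LPT, [5]). At the threshold, the LPT either touches the boundary of the well (the maximum mechanism) or meets a saddle (the saddle mechanism). The dip is the intersection of the two corresponding branches. The same approach describes safe basins of initial conditions [6].

Damping removes the first integral on which this analysis rests. Damped escape was studied for an infinite-range well in [7] and for the parabolic well in [8]. The closest work is that of Farid and Gendelman [9]. For the weakly nonlinear truncated well, they derived first-order damping corrections to both branches and observed numerically that the dip stays sharp under weak damping. In the damped parabolic well they found a smooth minimum. To our knowledge, it has not been determined how far the sharp dip survives, or whether the damped threshold is unique.

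The same slow flow describes dispersive optical bistability. There it is known that a step input can switch the system before the fold of the response curve is reached [10]. We show that, from rest, this happens exactly when the ratio of detuning to damping exceeds a universal constant, which we bound.

In the present paper the model of [9] is analyzed without assuming that the damping in the slow flow is small. The tools are classical: Bendixson's area argument, applied to the averaged Duffing equation in [11], and comparison of rotated vector fields [12]. Our starting identity is a form of the energy balance that [9] uses perturbatively.

Section 2 describes the model and lists the results. Section 3 establishes the threshold, and Section 4 treats the escape mechanisms. The minimum of the escape curve is examined in Section 5. Section 6 returns to the original equation.

## 2. Model description

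Inside the well, the particle obeys equation (4) of [9]:

$$q_{\tau\tau}+\varepsilon\lambda q_\tau+q-\sqrt\varepsilon\,\alpha q^2-\varepsilon\beta q^3=\varepsilon f\cos(\Omega\tau+\Psi),\qquad \Omega=1+\varepsilon\sigma, \tag{1}$$

with $q(0)=q_\tau(0)=0$ and $f,\lambda>0$. It escapes when it reaches one of the edges of the well, which lie at $\pm1+O(\sqrt\varepsilon)$. Put

$$\eta=\frac{9\beta+10\alpha^2}{96},\qquad k=4\eta,\qquad F=\frac f2,\qquad \mu=\frac\lambda2 .$$

To leading order $q=a\sin(\Omega\tau+\Psi-\phi)$. The complex amplitude $z=ae^{i\phi}=x+iy$ evolves in the slow time $t=\varepsilon\tau$ according to [9], [13]

$$\dot z=X(z)=F-\mu z+i\omega z,\qquad \omega=\sigma+k\rho,\qquad \rho=a^2. \tag{2}$$

In polar form this is system (37) of [9], with $\gamma=\phi+\pi/2$:

$$\dot a=F\cos\phi-\mu a,\qquad a\dot\phi=N:=a\omega-F\sin\phi. \tag{3}$$

The LPT is the solution with $z(0)=0$. Its peak amplitude is $M=\sup_{t\ge0}a(t)$, and the escape level is $a=1$. We take $\eta>0$. The case $\eta<0$ follows by complex conjugation and $\sigma\to-\sigma$. Let

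$$\sigma_1=-3\eta-\frac{\lambda^2}{16\eta}.$$

The following results are proved below.

**A. Threshold.** For every $\sigma$ and $\lambda>0$ there is $f_{cr}\ge\lambda$ such that $M<1$ for $f<f_{cr}$ and $M>1$ for $f>f_{cr}$. The function $f_{cr}(\sigma,\lambda)$ is continuous, and strictly increasing in $\lambda$.

**B. Critical damping.** For each $\lambda$, the escape curve decreases strictly to a single minimum $(\sigma^*,f^*)$ and then increases strictly.

- For $\lambda<4\eta$ the minimum is sharp: $f_{cr}\ge f^*+c|\sigma-\sigma^*|$ near $\sigma^*$, for some $c>0$. Moreover $\lambda<f^*\le2\eta+\lambda^2/(8\eta)$.
- For $\lambda\ge4\eta$ one has exactly $(\sigma^*,f^*)=(-4\eta,\lambda)$.
- For $\lambda>4\eta$ the curve is differentiable at the minimum. For $\lambda=4\eta$ it has zero slope on the right and grows at least linearly on the left.

**C. Jump.** For $\sigma\ge-\sqrt3\lambda/2$, $M$ is continuous in $f$. Otherwise it has exactly one jump, at a value $f_J$. There is a universal constant $s_*$, with

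$$2\le s_*\le3\sqrt{3/5}<2.33,$$

such that at $f=f_J$ the LPT ends at a fold point if $2|\sigma|/\lambda\le s_*$, and at a saddle if $2|\sigma|/\lambda>s_*$. The saddle branch is given to second order in $\lambda$ by (22).

**D. Exact branches.** For $\lambda\ge4\eta$ and $\max(\sigma_1,-6\eta)\le\sigma\le-4\eta$,

$$f_{cr}^2=\lambda^2+4(\sigma+4\eta)^2. \tag{4}$$

For $\lambda<4\sqrt3\,\eta$ and $-s_*\lambda/2\le\sigma\le\sigma_1$,

$$f_{cr}^2=\frac{2}{27\eta}\left[-\sigma\left(\sigma^2+\tfrac94\lambda^2\right)+\left(\sigma^2-\tfrac34\lambda^2\right)^{3/2}\right]. \tag{5}$$

**E. Original equation.** Fix a compact set of parameters $(f,\sigma,\lambda)$ that does not meet the surface $f=f_{cr}$. For all sufficiently small $\varepsilon$, uniformly on this set and in $\Psi$, the solution of (1) escapes if and only if $f>f_{cr}$.

## 3. Escape threshold at arbitrary damping

### 3.1. Steady states

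Since $\operatorname{div}X=-2\mu$, the outward flux of $X$ through any rectifiable Jordan curve is negative. We call this the *flux rule*. It excludes periodic orbits and loops made of orbits and equilibria. The inequality $\dot a\le F-\mu a$ shows that orbits are bounded and that $a<F/\mu$ on the LPT. By the Poincaré–Bendixson theorem, every orbit tends to an equilibrium.

Equilibria satisfy $F\cos\phi=\mu a$ and $F\sin\phi=a\omega$, so that

$$h(\rho):=\rho\,(\mu^2+\omega^2)=F^2. \tag{6}$$

The Jacobian has determinant $h'(\rho)$ and eigenvalues $-\mu\pm\sqrt{-\omega(\omega+2k\rho)}$. In particular, an equilibrium with $\omega>0$ is a focus.

For $\sigma\ge-\sqrt3\mu$ the function $h$ is strictly increasing. Otherwise it decreases exactly between the points

$$\rho_\pm=\rho_0\pm\frac{\sqrt{\sigma^2-3\mu^2}}{3k},\qquad \rho_0=-\frac{2\sigma}{3k},$$

and $\omega(\rho_+)<0$. Equilibria between these points are saddles, and those at $\rho_\pm$ are nondegenerate saddle-nodes. We put $F_{fold}^2=h(\rho_-)$.

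Two standard facts will be used for perturbed equations $\dot z=X(z)+r(t)$. Small changes of the parameters count as such perturbations.

*Total stability* [14]. Near an asymptotically stable equilibrium, solutions that start sufficiently close remain in any prescribed neighbourhood for all time, provided $\sup|r|$ is small enough.

*Exit principle.* Suppose that solutions with $\sup|r|\to0$ come arbitrarily close to an equilibrium $z_*$ and then leave a fixed small disc around it. Shift time to the moment of exit. A subsequence converges to an orbit that stays in the disc for negative times, and hence tends to $z_*$ as $t\to-\infty$. We call such an orbit *outgoing*.

Equilibria with $h'>0$ are asymptotically stable. So is the degenerate equilibrium that occurs for $\sigma=-\sqrt3\mu$: it is the only equilibrium, so an outgoing orbit would form a loop. Thus, for given parameters, at most one equilibrium is not asymptotically stable.

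### 3.2. First rise of the LPT

The LPT starts as $z=Ft+O(t^2)$. Let $T\in(0,\infty]$ be the first zero of $\dot a$, and call the part $0\le t\le T$ the *first rise*. Along it, $\phi$ is a continuous function of $a$ with $\phi(0)=0$, and

$$|\phi|\le\Phi(a):=\arccos(\mu a/F). \tag{7}$$

Equality holds only at the endpoint.

Differentiating $N$ and using $F\cos\phi=\dot a+\mu a$ gives

$$e^{\mu t}aN=\int_0^t e^{\mu u}(\sigma+3ka^2)\,a\dot a\,du. \tag{8}$$

Hence $N$ changes sign at most once on the first rise, and only from negative to positive. For $\sigma\ge0$ it is positive throughout.

Without the exponential, the integral in (8) equals $\frac34k\rho(\rho-\rho_0)$. The exponential is increasing, so it favours the later, positive part of the integrand. Therefore

$$a(T)^2\ge\rho_0\ \Longrightarrow\ N>0\text{ on a final part of the first rise, including }T\text{ if }T<\infty. \tag{9}$$

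If $T<\infty$, then $\ddot a(T)=-FN\sin\phi/a\le0$. Here $\sin\phi\ne0$ because $a<F/\mu$, and $N\ne0$ because an equilibrium cannot be reached in finite time. The maximum is thus nondegenerate, and $\phi N>0$. If $T=\infty$, the limit cannot be a focus, since $a$ is monotone. There are consequently three types of endpoint:

- **(U)** $T<\infty$, $\phi>0$, $N>0$, and hence $\omega>0$.
- **(L)** $T<\infty$, $\phi<0$, $N<0$, and hence $a(T)^2<\rho_0$ by (9).
- **(S)** $T=\infty$, and the endpoint is an equilibrium with $\omega\le0$ and $\phi\le0$.

The first maximum is the global one. Indeed, suppose that $T<\infty$ and that the LPT later returns to the circle $|z|=a(T)$. The first point of return and $z(T)$ both lie on the arc $|\phi|\le\Phi(a(T))$, where $\dot a\ge0$. The orbit segment and the part of the arc between these points bound a subdomain of the disc. Its outward flux is nonnegative, contrary to the flux rule. Thus

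$$M=a(T). \tag{10}$$

Finally, define

$$j(a,\psi)=a(F\sin\psi-\mu a\psi),\qquad J(a)=j(a,\phi(a)).$$

The function $j$ is odd in $\psi$ and strictly increasing on $|\psi|\le\Phi(a)$. Equations (3) give the exact balance

$$J'(a)=a\omega-2\mu a\phi,\qquad\text{equivalently}\qquad F\,dy-\mu a^2d\phi=a\omega\,da. \tag{11}$$

It replaces the lost first integral. Note that $J$ is $C^1$ up to the endpoint.

### 3.3. Dependence on forcing and damping

Consider a second system with the same $\omega$, with $\tilde F\ge F$ and $0<\tilde\mu\le\mu$, and with at least one of these inequalities strict. We show that $\tilde M>M$.

Suppose instead that $b:=\tilde M\le M$. Then

$$|\tilde\phi(b)|=\tilde\Phi(b)>\Phi(b)\ge|\phi(b)|.$$

Let $a_1<b$ be the last point at which $\tilde\phi=\phi$. Subtracting the two balances (11) on $[a_1,b]$ gives

$$\tilde j(b,\tilde\phi(b))-\tilde j(b,\phi(b))+2\tilde\mu\int_{a_1}^b a(\tilde\phi-\phi)\,da=-(\tilde F-F)\big[y\big]_{a_1}^b-(\mu-\tilde\mu)\int_{a_1}^b a^2d\phi, \tag{12}$$

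where $y=a\sin\phi$. The left side has the strict sign of $\tilde\phi(b)$.

*Case $\tilde\phi(b)<0$.* The endpoint is of type (L) or (S), so

$$b\,\omega(b^2)\le-\sqrt{\tilde F^2-\tilde\mu^2b^2}<-\sqrt{F^2-\mu^2b^2}\le F\sin\phi(b).$$

Thus $N(b)<0$, and by (8), $N<0$ on $(0,b]$. Both $\phi$ and $y$ decrease there. The right side of (12) is then nonnegative, a contradiction.

*Case $\tilde\phi(b)>0$.* By (8) there is $a_0\in[0,b)$ such that $\tilde\phi\le0$ on $[0,a_0]$ and $\tilde\phi>0$ afterwards. We first show that $\phi(a_0)\ge0$.

If $\phi(a_0)<0$, then $\phi<0$ on $(0,a_0]$, and $J(a_0)<0=\tilde J(a_0)$. Take the last point before $a_0$ at which $J=\tilde J$. Between this point and $a_0$ we have $J<\tilde J\le0$. Since $\tilde j\ge j$ for nonnegative phases, it follows that $|\tilde\phi|<|\phi|$. Hence

$$(\tilde J-J)'=2a\big(\tilde\mu|\tilde\phi|-\mu|\phi|\big)<0,$$

which is incompatible with $\tilde J-J$ rising from zero.

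Therefore $\phi(a_0)\ge0=\tilde\phi(a_0)$, and so $a_1\ge a_0$. On $[a_0,b]$ the phase $\phi$ is nonnegative and increasing. This follows from (8), noting that $a_0=0$ requires $\sigma\ge0$. Thus $y$ increases as well, and the right side of (12) is nonpositive, again a contradiction. We have proved:

$$\boxed{M\text{ is strictly increasing in }F\text{ and strictly decreasing in }\mu.} \tag{13}$$

### 3.4. Dependence on detuning

Compare two systems of the form (2) with the same $F$ and $\mu$, and with frequency functions $\omega$ and $\hat\omega$. Suppose that the first rise for $\hat\omega$ ends with $\hat\phi\le0$, and that $\omega\le\hat\omega$ on $[0,\hat M^2]$.

Then $\phi\le\hat\phi$ wherever both are defined. Otherwise, on an interval that starts at equality and on which $\phi>\hat\phi$, we would have both $J>\hat J$ and $(J-\hat J)'<0$.

If $\omega<\hat\omega$, the inequality of phases is strict for $a>0$. At a point of equality $(J-\hat J)'<0$, which would give $J>\hat J$ just before it.

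Since $\hat\phi(\hat M)=-\Phi(\hat M)$, inequality (7) yields

$$M\le\hat M;\qquad\text{if }\omega<\hat\omega,\text{ then }M<\hat M\text{ and }\phi(M)<0. \tag{14}$$

### 3.5. Jump of the peak amplitude and the threshold

The function $M(F,\sigma,\mu)$ is lower semicontinuous, being a supremum of continuous functions. It is analytic near endpoints of types (U) and (L), by (10) and nondegeneracy. By total stability, it is continuous at an endpoint of type (S) if the equilibrium is asymptotically stable. In particular it is continuous when $\sigma\ge-\sqrt3\mu$.

Let $\sigma<-\sqrt3\mu$. We claim that

$$M^2\notin[\rho_0,\rho_+]. \tag{15}$$

Such an endpoint could be neither of type (U) nor of type (L), so $h(M^2)=F^2$. Just before it, (9) gives $F\sin\phi<a\omega<0$, while $F\cos\phi>\mu a$. Hence $h(\rho)<F^2$ for $\rho$ just below $M^2$. This is impossible, since $h$ decreases there.

Now $M\le F/\mu$, and $M\to\infty$ as $F\to\infty$ by (6). By (13), $M^2$ must jump over the interval in (15) at some value $F_J$.

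At any discontinuity the endpoint is an unstable equilibrium. By (15), it then satisfies

$$\rho_-\le M^2<\rho_0,\qquad h(M^2)=F^2. \tag{16}$$

Since $M$ increases with $F$ while $h$ decreases on this interval, (16) holds for only one $F$. So $F_J$ is the only discontinuity, and $F_J\le F_{fold}$. Equality holds when the endpoint is the fold; otherwise the endpoint is a saddle.

As $F\downarrow F_J$, the first rise passes arbitrarily close to this equilibrium and continues beyond it. By the exit principle it converges to an outgoing orbit $u_+$ whose amplitude initially increases. Consequently

$$\sup|u_+|\le M(F_J+0). \tag{17}$$

The existence of the threshold $F_{cr}\ge\mu$ follows from (13). At the threshold,

$$\text{either }M=1,\qquad\text{or }M<1\text{ and }F_{cr}=F_J. \tag{18}$$

To prove continuity, choose $F_1<F_{cr}<F_2$ arbitrarily close to $F_{cr}$ and different from $F_J$. The inequalities $M(F_1)<1<M(F_2)$ persist under small changes of $\sigma$ and $\mu$.

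By (13), $F_{cr}$ is nondecreasing in $\mu$. Suppose it had a constant value $F$ on an interval. At interior points $\mu_1<\mu_2$ we would have $M_2<M_1<1$, so both would satisfy (16). This gives the contradiction

$$F^2=h_{\mu_1}(M_1^2)<h_{\mu_2}(M_1^2)<h_{\mu_2}(M_2^2)=F^2.$$

Result A and the first part of result C are proved.

## 4. Escape mechanisms

### 4.1. Escape through fold mechanism

Set $F=F_{fold}$, $s=-\sigma/\mu>\sqrt3$ and $p=-\omega(\rho_-)/\mu$. The condition $h'(\rho_-)=0$ gives

$$\frac{k\rho_-}{\mu}=\frac{1+p^2}{2p},\qquad s=\frac{3p^2+1}{2p},\qquad p>\frac1{\sqrt3}.$$

Thus $s$ increases with $p$. Call $p$ *captured* if $F_J=F_{fold}$. By Section 3.5, this is equivalent to $M^2\le\rho_-$, which is a closed condition by lower semicontinuity.

Scale time and amplitude so that $\mu=1$ and the fold point is $1-ip$. Then $F=\rho_-=1+p^2$ and $k=1/(2p)$. With $Y=y+p$ and $D=x^2+Y^2-1$, the flow becomes a field $X_p$:

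$$\dot x=1-x+Y^2+\frac D2-\frac{DY}{2p},\qquad \dot Y=p(1-x)-Y(1+x)+\frac{xD}{2p}. \tag{19}$$

It follows that

$$\dot D=2(1-x)(pY-1)-(2-x)D .$$

The LPT starts at $(0,p)$, and the fold is at $(1,0)$. The first rise lies in the disc $\rho\le Fx$ and ends on its boundary.

*Step 1: every $p\le1$ is captured.* On the circle $D=0$ we have $\dot D\le0$. The disc $D\le0$ is therefore forward invariant, and it contains the starting point. Hence $M^2=Fx(T)\le F=\rho_-$.

*Step 2: position of the first rise.* The open disc $\rho<Fx$ meets the line $x=1$ in the segment $0<Y<2p$. On this segment

$$\dot x=\frac{Y^2(3p-Y)}{2p}>0.$$

A first rise that is not captured ends at $x>1$, so it crosses the segment. Near the fold,

$$\dot x=\tfrac12(x-1)^2-(x-1)Y/p+\tfrac32Y^2+\text{cubic terms},$$

and the quadratic form is positive definite because $3p^2>1$. A captured LPT therefore approaches the fold from $x<1$. Since it cannot recross the segment, it lies in $0<x<1$ for all $t>0$.

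*Step 3: if $p'$ is captured, so is every $p<p'$.* Suppose that $p$ is not captured. Let $\Gamma$ be its LPT from $(0,p)$ to the first crossing $(1,Y_1)$, where $Y_1>0$. Let $\Gamma'$ be the LPT from $(0,p')$ to $(1,0)$. These arcs cross in the strip $0\le x\le1$. Let $Q$ be the last point of $\Gamma'$ on $\Gamma$.

Go up the line $x=1$ from $(1,0)$ to $(1,Y_1)$, back along $\Gamma$ to $Q$, and forward along $\Gamma'$. This is a positively oriented Jordan curve. The outward flux of $X_p$ is positive through the segment and zero through $\Gamma$. With $\kappa=1/p-1/p'>0$, equations (19) give the flux through $\Gamma'$ as

$$\int\Big[(p'-p)(1-x)\dot x-\tfrac\kappa4D\dot D\Big]dt=\tfrac12(p'-p)(1-x_Q)^2+\tfrac\kappa8D_Q^2\ge0.$$

This contradicts the flux rule.

*Step 4: no $p$ with $m:=p^2-1>2/3$ is captured.* Let $E=D-m(1-x)$, which vanishes at both the starting point and the fold. From (19),

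$$\dot E=(1-x)\,\ell+\Big(x-2+\tfrac32m-\frac{mY}{2p}\Big)E,\qquad \ell=2pY-2+2mx+\tfrac32m^2-\frac{m^2Y}{2p}.$$

A captured LPT satisfies $\rho-\rho_-=D-2pY<0$. It can therefore meet $E=0$ only on the arc

$$Y=\sqrt{(1-x)(1+x+m)},\qquad 0\le x<1.$$

This arc lies in the triangle with vertices $(1,0)$, $(0,p)$ and $(1,p)$. At these vertices the affine function $\ell$ takes the positive values $(\frac32m-1)(m+2)$, $m^2+2m$ and $m^2+4m$. So $\dot E>0$ whenever $E=0$, and $E>0$ for all $t>0$.

Near the fold, both terms of $\dot E$ are then positive. Hence $E$ cannot tend to zero, which is a contradiction.

The captured values thus form an interval $(1/\sqrt3,p_*]$, with $1\le p_*\le\sqrt{5/3}$. In terms of $s$,

$$\boxed{F_J=F_{fold}\iff s\le s_*,\qquad 2\le s_*\le3\sqrt{3/5}.} \tag{20}$$

Now let $\mu<\sqrt3k/2$ and $-s_*\mu\le\sigma\le\sigma_1$. Note that $\sigma_1=-3k/4-\mu^2/k<-\sqrt3\mu$. At $F=F_{fold}$,

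$$M^2=\rho_-\le\frac{2\mu}{\sqrt3\,k}<1,$$

because $1/\sqrt3<p<\sqrt3$. The third root of (6) is

$$\rho_3=\frac2{3k}\left(-\sigma+\sqrt{\sigma^2-3\mu^2}\right).$$

It equals $1$ at $\sigma=\sigma_1$ and grows as $\sigma$ decreases. For $F>F_{fold}$ the only equilibrium has $\rho>\rho_3\ge1$, so $M>1$. Hence $F_{cr}=F_{fold}$. Evaluating $4h(\rho_-)$ gives (5).

### 4.2. Escape through saddle mechanism

For $s>s_*$ the jump occurs through a saddle. To expand $F_J$, measure amplitude in units of $a_S=\sqrt{\rho_0}$ and time in units of $3/|\sigma|$. Then $\sigma=-3$, $k=2$, and the damping is $\nu=3\lambda/(2|\sigma|)$. With $\chi=-\phi$, the balance (11) reads

$$Fa\sin\chi-\nu\int_0^a b^2\,d\chi(b)=\tfrac12(3a^2-a^4). \tag{21}$$

For $\nu=0$ and $F=1$, its solution is $\chi_0=3\arcsin(a/2)$. This curve passes through a hyperbolic saddle at $a=1$, $\chi=\pi/2$. The first integral $Fy-\sigma\rho/2-k\rho^2/4$ vanishes at the origin, and its saddle value has $F$-derivative $y=-1\ne0$. The connection therefore breaks transversally as $F$ varies.

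The stable manifold is analytic and depends analytically on the parameters. By the implicit function theorem, the connection persists for an analytic function

$$F=1+c_1\nu+c_2\nu^2+\dots$$

The stable manifold is a graph $\chi=\chi_0+\nu\chi_1+\dots$, jointly analytic in $a$ and $\nu$ on an interval extending beyond $a=1$. By the uniqueness in Section 3.5, this $F$ is $F_J$ for small $\nu>0$.

Put $a=2\sin(v/2)$, so that $\chi_0=3v/2$. The terms of order $\nu$ in (21) give

$$c_1a\sin\chi_0+a\chi_1\cos\chi_0=3(v-\sin v).$$

This equation and its derivative at $a=1$, where $v=v_0:=\pi/3$, yield

$$c_1=\pi-\tfrac{3\sqrt3}2,\qquad \chi_1(1)=\frac{c_1}{\sqrt3}-1.$$

The terms of order $\nu^2$ at $a=1$ give

$$c_2=\tfrac12\chi_1(1)^2+\chi_1(1)-2\int_0^1a\chi_1\,da=\frac{c_1^2}6-\frac12-2\int_0^1a\chi_1\,da.$$

We use the identities $\cos\chi_0=\cos(v/2)(2\cos v-1)$ and $a\sin\chi_0=1-\cos v\,(2\cos v-1)$. They give

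$$2\int_0^1a\chi_1\,da=\sqrt3c_1+3\int_0^{v_0}\left[\frac{v-v_0}{\cos v-\cos v_0}+\cot\frac{v+v_0}2\right]dv.$$

The cotangent integrates to $\ln3$. Integration by parts turns the other term into

$$-\frac2{\sqrt3}\int_0^{v_0}\ln\frac{\sin\frac{v_0+v}2}{\sin\frac{v_0-v}2}\,dv=-\frac8{3\sqrt3}\,\mathrm{Cl}_2(\pi/3).$$

Here $\mathrm{Cl}_2(v)=-\int_0^v\ln(2\sin\frac u2)\,du$ is the Clausen function, and we used $\mathrm{Cl}_2(2\pi/3)=\frac23\mathrm{Cl}_2(\pi/3)$. In the original variables,

$$\boxed{f_J=\frac{2(-\sigma)^{3/2}}{3\sqrt{6\eta}}\left[1+c_1\nu+c_2\nu^2+O(\nu^3)\right],} \tag{22}$$

$$c_2=\frac{c_1^2}6-\frac12-\sqrt3c_1-3\ln3+\frac8{\sqrt3}\mathrm{Cl}_2(\pi/3)\approx-1.9\cdot10^{-4}.$$

The first two terms reproduce formula (53) of [9]. The small size of $c_2$ accounts for the high accuracy reported there.

The undamped outgoing orbit $u_+$ reaches the amplitude $2a_S$. For $-6\eta<\sigma<-3\eta/2$ we have $a_S<1<2a_S$. By (17) and continuity of the unstable manifold, $f_{cr}=f_J$ at each such $\sigma$ for small $\lambda$. This completes result C.

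### 4.3. Escape through steady-state mechanism

Take $F^2=h(1)=\mu^2+(\sigma+k)^2$. Then

$$h(\rho)-F^2=(\rho-1)\left[k^2\rho^2+k(k+2\sigma)\rho+(\sigma+k)^2+\mu^2\right].$$

The bracket has discriminant $4k^3(\sigma_1-\sigma)$. For $\sigma>\sigma_1$, the only equilibrium therefore has $\rho=1$, and $M\ge1$. By continuity of the threshold,

$$\mu\le F_{cr}\le\sqrt{\mu^2+(\sigma+k)^2}\qquad\text{for all }\sigma\ge\sigma_1. \tag{23}$$

Suppose in addition that $\sigma>\sigma_1$ and $-3k/2\le\sigma\le-k$. Type (L) is excluded because $M^2\ge1\ge\rho_0$. Put $\delta=\sigma+k$, which lies in $[-\mu^2/k,0]$. Along the LPT,

$$\omega\le\sigma+\frac{kF^2}{\mu^2}=\delta\left(1+\frac{k\delta}{\mu^2}\right)\le0,$$

so type (U) is excluded too. The LPT thus rises monotonically to the equilibrium, and $M=1$. This proves (4), with the endpoint $\sigma_1$ covered by continuity or directly by (23). Result D is complete.

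### 4.4. Escape through maximum mechanism

Let $R$ be the set of detunings for which the LPT at $F=F_{cr}$ has an endpoint of type (U). For these, $M=1$ by (18).

For a parameter $\theta$, put $W=\partial_\theta z\wedge\dot z$, where $u\wedge v=\operatorname{Im}(\bar uv)$. The variational equation gives

$$\dot W=-2\mu W+\partial_\theta X\wedge\dot z,\qquad W(0)=0,\qquad W(T)=N(T)\,\partial_\theta M.$$

The source term is $\dot y$ for $\theta=F$ and $-a\dot a$ for $\theta=\sigma$. By (8), $y(t)\le y(T)$ on the first rise, and $y(T)>0$. Since also $|y|\le1$, integration by parts shows that

$$0<\int_0^Te^{-2\mu(T-t)}\dot y\,dt\le2.$$

Thus $\partial_FM>0$. By the implicit function theorem, $R$ is open and $F_{cr}$ is analytic on it, with

$$\boxed{\frac{dF_{cr}}{d\sigma}=\frac{\int_0^Te^{-2\mu(T-t)}a\dot a\,dt}{\int_0^Te^{-2\mu(T-t)}\dot y\,dt}\ \ge\ \frac12\int_0^Te^{-2\mu(T-t)}a\dot a\,dt>0.} \tag{24}$$

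## 5. Minimum of the escape curve

### 5.1. Uniqueness of the minimum

Let $\hat\sigma\notin R$ and $\hat F=F_{cr}(\hat\sigma)$. The corresponding first rise ends with nonpositive phase at an amplitude $\hat M\le1$.

Take $\sigma<\hat\sigma$ and $F\ge\hat F$. The function $z\hat F/F$ solves (2) with forcing $\hat F$ and frequency $\sigma+k(F/\hat F)^2\rho$. By (14),

$$M(F,\sigma)\le\hat MF/\hat F\qquad\text{whenever}\qquad k\hat M^2\left(F^2/\hat F^2-1\right)\le\hat\sigma-\sigma.$$

If $\hat M<1$, it follows that

$$F_{cr}(\sigma)\ge\hat F\min\left\{\frac1{\hat M},\ \sqrt{1+\frac{\hat\sigma-\sigma}{k\hat M^2}}\right\}. \tag{25}$$

If $\hat M=1$, first lower $\hat\sigma$ slightly at fixed $\hat F$. By the strict part of (14), this gives $\hat M<1$ and a negative terminal phase, and the same argument applies. In either case,

$$\hat\sigma\notin R,\quad \sigma<\hat\sigma\quad\Longrightarrow\quad F_{cr}(\sigma)>F_{cr}(\hat\sigma). \tag{26}$$

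By (11), reaching $a=1$ requires $|\sigma/2+k/4|\le F+\pi\mu/2$. Hence $F_{cr}\to\infty$ as $|\sigma|\to\infty$, and $F_{cr}$ attains its minimum $F^*$ at some $\sigma^*$.

By (24), $\sigma^*\notin R$. By (26), every $\sigma>\sigma^*$ belongs to $R$. There is no component of $R$ to the left of $\sigma^*$, since (24) and (26) would conflict at its right endpoint. Thus

$$R=(\sigma^*,\infty).$$

The curve decreases strictly up to $\sigma^*$ by (26), and increases strictly afterwards by (24). Type (U) requires $\omega(1)>0$, so we also obtain $\sigma^*\ge-k$.

### 5.2. Damping at or above the critical value, $\lambda\ge4\eta$

Here $\mu\ge k/2$, and $\sigma_1=-k-(\mu^2-k^2/4)/k\le-k$. The bounds (23) coincide at $\sigma=-k$, so $\sigma^*=-k$ and $F^*=\mu$.

If $\mu>k/2$, then (23) holds on both sides of $\sigma^*$. It gives

$$0\le f_{cr}-\lambda\le\frac{2(\sigma+4\eta)^2}{\lambda},$$

so the curve is differentiable at its minimum.

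If $\mu=k/2$, this bound still holds on the right. The minimum now has $s=2$ and $F^*=F_{fold}$. By (20), the first rise ends at the fold, with $M^2=1/2$. Estimate (25) gives at least linear growth on the left.

### 5.3. Damping below the critical value, $\lambda<4\eta$

We first show that

$$F_{cr}(-k)>\mu. \tag{27}$$

Put $n=k/(2\mu)>1$. At $\sigma=-k$, the function $(\mu/F)z(nt)$ solves (2) with forcing and damping both equal to $k/2$, and with frequency $nk[(F/\mu)^2\rho-1]$. For $F/\mu$ close to $1$, this frequency is at most $k(\rho-1)$ on $[0,1/2]$. Comparing by (14) with the critical case of Section 5.2 gives $M\le F/(\sqrt2\mu)<1$. This proves (27).

*Left side of the minimum.* Suppose that $M=1$ at the minimum. Since $\sigma^*\ge-k$, we have $\rho_0\le2/3$, which excludes type (L). Type (U) is excluded because $\sigma^*\notin R$. Type (S) requires $\sigma^*+k\le0$, and then $\sigma^*=-k$ and $F^*=\mu$, contrary to (27).

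Therefore $M<1$ at the minimum. It lies on the jump branch, and (25) gives at least linear growth to the left.

*Right side of the minimum.* As $\sigma\downarrow\sigma^*$, the endpoints of the threshold trajectories tend to

$$P=\exp\big(i\arccos(\mu/F^*)\big).$$

This point is not an equilibrium of the limiting system. If it were, and $F^*=\mu$, then $\sigma^*=-k$, contrary to (27). If it were, and $F^*>\mu$, it would be a focus. The first rises would then spend arbitrarily long times near this focus. Their velocity, which solves the variational equation, would make a full turn, and $\dot a$ would change sign.

Since $\dot a\le F$, we have $T\ge1/F$. Put $u=1/(2F^*)$. The final parts of duration $u$ converge to a nonstationary orbit segment that ends at $P$ and has nondecreasing amplitude. Its amplitude is not constant, since by (3) constant amplitude forces constant phase.

Thus $1-a(T-u)^2$ is bounded away from zero as $\sigma\downarrow\sigma^*$. By (24), so is the slope. Hence the minimum is sharp on both sides.

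The limiting segment rises from $a<1$ to $a=1$ in finite time. This is impossible when $F=\mu$, so $F^*>\mu$. Finally, (23) at $\sigma=\sigma_1$ gives $F^*\le k/4+\mu^2/k$. Result B is proved.

### 5.4. Fate of the corner

For $4\eta<\lambda<4\sqrt3\,\eta$, one has $-\lambda<\sigma_1$ and $-6\eta<\sigma_1<-4\eta$. The exact branches (5) and (4) therefore meet at the point

$$\left(\sigma_1,\ 2\eta+\frac{\lambda^2}{8\eta}\right).$$

Differentiating them gives the one-sided slopes

$$-1\qquad\text{and}\qquad\frac{2(16\eta^2-\lambda^2)}{16\eta^2+\lambda^2}.$$

So at $\lambda=4\eta$ the corner leaves the minimum and begins to move up the left side of the curve. Its two slopes merge as $\lambda\to4\sqrt3\,\eta$.

## 6. Verification for the original equation

By compactness, it suffices to prove result E near one parameter point. We use second-order periodic averaging in $\sqrt\varepsilon$ [13], [15]. A periodic near-identity change of variables transforms (1) exactly into

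$$\dot z=X(z)+r(t),\qquad |r|+|z(0)|=O(\sqrt\varepsilon),$$

with $q=|z|\sin(\Omega\tau+\Psi-\phi)+O(\sqrt\varepsilon)$. These estimates are uniform in time and in $\Psi$ as long as $|z|\le2$.

If $F>F_{cr}$, the LPT exceeds $1$ at a finite slow time. By Gronwall's inequality, the perturbed amplitude exceeds $1$ by a fixed margin during a full fast period. The particle therefore reaches an edge.

Let $F<F_{cr}$, so that $M_+:=M(F+0)<1$. If the LPT tends to an asymptotically stable equilibrium, then Gronwall's inequality and total stability give $\sup|z|\le M_++o(1)$.

Otherwise the LPT tends to the only unstable equilibrium $z_*$. There are two outgoing orbits if $z_*$ is a saddle, and one if it is a saddle-node. Since loops are excluded, they tend to asymptotically stable equilibria. They also lie in the disc $|z|\le M_+$, for the following reasons.

- If $T<\infty$, the LPT continued through $z_*$ by an outgoing orbit is a simple arc that carries no flux. The proof of (10) applies to this arc and confines it to $|z|\le M$.
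- If $T=\infty$, then $F=F_J$, and (17) bounds $u_+$. At a saddle the eigenvectors are transverse to the circle $|z|=M$, because $\partial_\phi\dot a=-F\sin\phi\ne0$. The second outgoing orbit thus starts into the disc, and the proof of (10) again confines it.

A perturbed solution follows the LPT to the vicinity of $z_*$. Either it stays there forever or, by the exit principle, it follows an outgoing orbit to a stable equilibrium, near which it then remains. In all cases $\sup|z|\le M_++o(1)<1$, and the particle never reaches an edge. Result E is proved.

## 7. Conclusions

The weakly nonlinear truncated well has a single escape threshold for every damping and detuning, and its escape curve has a single minimum. The sharp dip of the undamped problem survives up to

$$\lambda=4\eta=\tfrac38\beta+\tfrac5{12}\alpha^2 .$$

For larger damping, the minimum is smooth and lies exactly at $\sigma=-4\eta$, $f=\lambda$. This connects the sharp and smooth minima that were found separately in [9].

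The saddle and maximum mechanisms are not enough to describe finite damping. The saddle is replaced by the fold when $2|\sigma|/\lambda\le s_*$. Above the critical damping, the lowest part of the left branch is governed by the steady state. Both of these mechanisms give closed-form thresholds.

We have obtained only bounds for $s_*$, and no closed form for the position of the dip when $\lambda<4\eta$. The statements about corners refer to the limiting curve as $\varepsilon\to0$; the rate of convergence to it has not been estimated.

## 8. References

[1] L. N. Virgin, R. H. Plaut, and C.-C. Cheng, "Prediction of escape from a potential well under harmonic excitation," *Int. J. Non-Linear Mech.*, vol. 27, pp. 357–365, 1992.

[2] F. M. Alsaleem, M. I. Younis, and L. Ruzziconi, "An experimental and theoretical investigation of dynamic pull-in in MEMS resonators actuated electrostatically," *J. Microelectromech. Syst.*, vol. 19, pp. 794–806, 2010.

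[3] O. V. Gendelman, "Escape of a harmonically forced particle from an infinite-range potential well: a transient resonance," *Nonlinear Dyn.*, vol. 93, pp. 79–88, 2018.

[4] O. V. Gendelman and G. Karmi, "Basic mechanisms of escape of a harmonically forced classical particle from a potential well," *Nonlinear Dyn.*, 2019; arXiv:1812.10544.

[5] L. I. Manevitch and A. I. Musienko, "Limiting phase trajectories and energy exchange between anharmonic oscillator and external force," *Nonlinear Dyn.*, vol. 58, pp. 633–642, 2009.

[6] G. Karmi, P. Kravetc, and O. Gendelman, "Analytic exploration of safe basins in a benchmark problem of forced escape," arXiv:2104.14590, 2021.

[7] D. Naiger and O. V. Gendelman, "Escape dynamics of a forced-damped classical particle in an infinite-range potential well," *ZAMM*, e201800298, 2019.

[8] A. Genda, A. Fidlin, and O. Gendelman, "The level-crossing problem of a weakly damped particle in quadratic potential well under harmonic excitation," *Nonlinear Dyn.*, 2023, doi:10.1007/s11071-023-08875-z.

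[9] M. Farid and O. V. Gendelman, "Escape of a forced-damped particle from weakly nonlinear truncated potential well," *Nonlinear Dyn.*, vol. 103, pp. 63–78, 2021. Equation numbers refer to arXiv:1910.08545.

[10] F. A. Hopf, P. Meystre, P. D. Drummond, and D. F. Walls, "Anomalous switching in dispersive optical bistability," *Opt. Commun.*, vol. 31, pp. 245–250, 1979.

[11] P. J. Holmes and D. A. Rand, "The bifurcations of Duffing's equation: an application of catastrophe theory," *J. Sound Vib.*, vol. 44, pp. 237–253, 1976.

[12] G. F. D. Duff, "Limit-cycles and rotated vector fields," *Ann. of Math.*, vol. 57, pp. 15–31, 1953.

[13] A. H. Nayfeh and D. T. Mook, *Nonlinear Oscillations*. Wiley, 1979.

[14] W. Hahn, *Stability of Motion*. Springer, 1967.

[15] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. Springer, 2007.
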